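\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\begin{frontmatter}

\title{Zeno line and absence of a Boyle temperature in ionic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Starting from the partition function, we study the Zeno line of a salt beyond the range in which simulations have found it to be straight. For ions of equal valence and arbitrary sizes, we prove that the line extends to all temperatures without reaching zero density. We also obtain its exact high-temperature law, including the amplitude and the dependence on size asymmetry. The Zeno density decays as $T^{-3}$ for hard cores and as $T^{-3+6/n}$ for a repulsion $r^{-n}$. The results cover the branch of lowest residual free energy for hard cores, and every state with $Z=1$ for soft cores. Finally, a similarity law that dispenses with the Boyle temperature lowers the largest error in the critical temperatures of the alkali chlorides from 21\% to 6\%.
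\end{abstract}

\begin{keyword}
Ionic fluids \sep Zeno line \sep Boyle parameters \sep Size asymmetry \sep Similarity law
\end{keyword}
\end{frontmatter}

\section{Introduction}

Similarity laws built on the Zeno line have become a practical way to locate critical points that experiments cannot reach~\cite{AV}. This line is the set of states at which the compressibility factor $Z=P/\rho k_BT$ equals one, $\rho$ being the number density. In many fluids it is nearly straight~\cite{PBL}. Its intercepts, the Boyle temperature $T_B$ and density $\rho_B$, are then tied to the critical point by
\begin{equation}
\frac{T_c}{T_B}+\frac{\rho_c}{\rho_B}=S. \label{sim}
\end{equation}
For short-range forces, $T_B$ has a meaning independent of any fit. It is the temperature at which the second virial coefficient vanishes and the line reaches zero density.

Much less is known about ionic systems. Desgranges and Delhommelle~\cite{DD} simulated five alkali chlorides between 1500 and 3000~K. They found a straight Zeno line, the value $S=0.42$, and a reduced Boyle density linear in the ratio of the ionic radii. Anashkin {\it et al.}~\cite{Ana} observed that the line of charged Lennard-Jones fluids bends at supercritical temperatures. Both studies are numerical and cover a finite range of temperature. They leave open whether the line reaches zero density at all, which law succeeds the linear one, and how that law depends on the sizes of the ions.

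The purpose of this work is to answer these questions by proof. We show that a Zeno state of positive density exists at every temperature, and that
\begin{equation}
\rho_Z(T)=\frac{\pi\ell^3}{9B^2}\,[1+o(1)]\qquad (T\to\infty), \label{main}
\end{equation}
where $\ell$ is the Bjerrum length and $B$ is the second virial coefficient of the uncharged cores. Equation~\eqref{main} can be guessed from the formal low-density expansions of electrolyte theory~\cite{Mayer,MN}, by balancing the Debye--H\"uckel term against the excluded volume. A proof has to control both terms sharply and at once, since they cancel on the Zeno line. The closest rigorous results are those of Brydges and Federbush on screening~\cite{BF}, and of Kennedy on the Debye--H\"uckel limit of charge-symmetric systems~\cite{Ken}. We borrow their combination of a Gaussian field with a Mayer expansion. Ions of unequal size break charge symmetry, and we handle this by a separate construction that inserts close pairs into a symmetric salt.

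Section~2 defines the models and derives the required equation of state. Section~3 deduces the behavior of the Zeno line, then turns to the similarity law and to size asymmetry. Section~4 gives the conclusions and their limits.

\section{Theoretical method}

We consider classical ions of charge $sq$, $s=\pm1$, with the pair potential
\begin{equation}
u_{ss'}(r)=\frac{ss'q^2}{r}+w_{ss'}(r)+g_{ss'}(r).
\end{equation}
The core $w$ and the tail $g$ are of one of two types.
\begin{itemize}
\item {\it Hard cores.} Here $w=\infty$ for $r<\sigma_{ss'}$ and $w=0$ otherwise, and $|g|\le Cr^{-m}$ with $m>3$. This includes the primitive model. It also includes the Fumi--Tosi potential used in~\cite{DD}, once an inner hard wall is added to bound it from below.
\item {\it Soft cores.} Here $w=\epsilon(\sigma_{ss'}/r)^n$ and $g=-c_{ss'}r^{-m}$, with $3<m<n$. This includes the Born and charged Lennard-Jones models.
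\end{itemize}
The three diameters are arbitrary. We label the ions so that $\sigma_{++}\le\sigma_{--}$, and set $\sigma_0=\min\sigma_{ss'}$, $\beta=1/k_BT$ and $\ell=\beta q^2$. The thermal core size is $\sigma=\sigma_0$ for hard cores and $\sigma=(\beta\epsilon)^{1/n}\sigma_0$ for soft cores, so that $\beta w(\sigma x)$ does not depend on $T$. The coefficient in Eq.~\eqref{main} is
\begin{equation}
B=\frac18\sum_{s,s'}\int(1-e^{-\beta w_{ss'}})\,d^3r
=\frac{\pi}{6}\,(\sigma_{++}^3+2\sigma_{+-}^3+\sigma_{--}^3)\,\omega, \label{B}
\end{equation}
with $\omega=1$ for hard cores and $\omega=\Gamma(1-3/n)(\beta\epsilon)^{3/n}$ for soft cores. In both cases $B/\sigma^3$ is a constant.

Let $\Xi$ be the grand partition function in a ball $\Lambda$ of volume $V$, at activities $z_+$ and $z_-$. We use the theorem of Lieb and Lebowitz~\cite{LL} for stable systems with Coulomb and tempered central forces: the limit $p=\beta P=\lim V^{-1}\ln\Xi$ exists, and depends on the activities only through $z=(z_+z_-)^{1/2}$. The function $p$ is convex in $\ln z$. The total ion densities $\rho$ at activity $z$ are its subgradients, of which there are several only at phase coexistence, and $Z=p/\rho$.

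We first record some elementary bounds. A pair potential that exceeds a positive multiple of $w$ minus $Cr^{-m}$ is stable, meaning that its energy per ion is bounded below (\cite{Rue}, Sec.~3.2). Following Onsager~\cite{Ons}, we split
\begin{equation}
\frac1r=v_R(r)+\Delta_R(r),\qquad \Delta_R(r)=\frac{(1-r/R)_+^2}{r}.
\end{equation}
Here $v_R$ is the energy of two unit charges spread over spheres of diameter $R$. It satisfies $v_R(0)=2/R$, and its Fourier transform is $4\pi\chi(k)/k^2$ with $\chi=[\sin(kR/2)/(kR/2)]^2\le1$. Hence $\sum_{i<j}s_is_jv_R(r_{ij})\ge-N/R$ for $N$ ions, while $\Delta_R\le R^{m-1}r^{-m}$ acts as one more tail. Let $U_1$, $U_2$, $U_3$ be the Coulomb, core and tail energies. It follows that, for a constant $A$ independent of $T$,
\begin{equation}
U_1+U_2+U_3\ge\tfrac12U_2-AN,\qquad U_1+nU_2+mU_3\ge\tfrac n2U_2-AN, \label{stab}
\end{equation}
the second bound being for soft cores.

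Now cover $\Lambda$ with $\mathcal N\simeq V/a^3$ cubes of side $a$. For hard cores and $a=\sigma_0/2$, a cube holds at most one ion, so
\begin{equation}
p\le a^{-3}\ln(1+2ze^{\beta A}a^3). \label{hardcell}
\end{equation}
For soft cores, $k$ ions in one cube form at least $k-1$ pairs. Thus, for every $a$,
\begin{equation}
U_2\ge e_a(N-\mathcal N),\qquad p\le2ze^{\beta(A-e_a/2)}+\frac{\beta e_a}{2a^3}, \label{softcell}
\end{equation}
where $e_a=\epsilon(\sigma_0/\sqrt3a)^n$. Since $e_a\to\infty$ as $a\to0$, for both types of core $p/z\to0$ as $z\to\infty$.

The next lemma separates the short-range forces from the screening. We write $\kappa^2=8\pi\ell z$, $F(x)=x-\ln(1+x)$ and $\int_k=\int d^3k/(2\pi)^3$.

\begin{lemma}\label{lem}
Let the pair energy, in units of $k_BT$, be $\Phi_{ss'}+\ell ss'v_R$, where $\sum_{i<j}\Phi\ge-bN$. Put
\[
t=\frac{\ell}{R},\qquad y=ze^t,\qquad \kappa'=\kappa(e^t\cosh2t)^{1/2},
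\]
\[
I=\max_s\sum_{s'}\int(1-e^{-|\Phi_{ss'}|}),\qquad B_\Phi=\frac18\sum_{s,s'}\int(1-e^{-\Phi_{ss'}}).
\]
If $b$ and $t$ stay bounded and $zI\to0$, then
\begin{equation}
p\le2z-4B_\Phi y^2+\frac{\kappa^2\kappa'}{12\pi}e^{\ell\kappa'/2}+O(z^3I^2+z^2It). \label{up}
\end{equation}
If in addition $\Phi_{++}=\Phi_{--}$, then
\begin{equation}
p\ge2z-4B_\Phi y^2+\frac12\int_kF\Big(\frac{\kappa^2\chi}{k^2}\Big)-O(z^3I^2+z^2It). \label{low}
\end{equation}
\end{lemma}

\begin{proof}
Take $z_+=z_-=z$, and let $\phi$ be the centered Gaussian field with covariance $K=\ell v_R$, so that $K(0)=2t$. The Gaussian identity for $\E\exp(i\sum_js_j\phi(x_j))$ gives $\Xi=\E\,e^{\mathcal S(\phi)}$. Here $e^{\mathcal S}$ is the partition function for $\Phi$ alone at the activities $ye^{is\phi(x)}$, and its Mayer series is
\[
\mathcal S(\phi)=\sum_{j\ge1}\frac{y^j}{j!}\sum_{s_1,\dots,s_j}\int_{\Lambda^j}\psi_j\,e^{i[s_1\phi(x_1)+\dots+s_j\phi(x_j)]}.
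\]
The Ursell functions obey $|\psi_j|\le e^{bj}\sum_{\rm trees}\prod_{\rm edges}(1-e^{-|\Phi|})$. This is Proposition~1 of~\cite{PY}, whose proof uses only the pair energies and stability, and so applies to mixtures. There are $j^{j-2}$ trees. The series therefore converges uniformly in $\phi$, and
\[
\lim \mathcal S(0)/V=2y-4B_\Phi y^2+O(y^3I^2).
\]
Let $X=2\int_\Lambda(1-\cos\phi)$. The term $j=1$ contributes $-yX$ to ${\rm Re}\,\mathcal S(\phi)-\mathcal S(0)$. In the other terms we use $1-\cos\sum_i\vartheta_i\le j\sum_i(1-\cos\vartheta_i)$, and obtain
\begin{equation}
|{\rm Re}\,\mathcal S(\phi)-\mathcal S(0)+yX|\le\eta yX,\quad
\eta=\sum_{j\ge2}\frac{j^j}{j!}e^{bj}(yI)^{j-1}=O(zI). \label{eta}
\end{equation}
It remains to estimate $G(y)=V^{-1}\ln\E\,e^{-yX}$, which we do for arbitrary $y>0$.

{\it Upper bound.} We use a complex shift, as in McBryan and Spencer~\cite{MS}. Fix $x$ and put $\kappa_y^2=8\pi\ell y\cosh2t$. Let $\mu$ be a unit charge at $x$ together with its screening cloud, so that $\hat\mu=k^2/(k^2+\kappa_y^2)$ with the origin at $x$. Then $h=K*\mu$ has transform $4\pi\ell\chi/(k^2+\kappa_y^2)$, and $|h|\le2t$. Apply the identity
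\[
\E[e^{i\phi(\mu)}\mathcal A(\phi)]=e^{-(\mu,h)/2}\,\E\,\mathcal A(\phi+ih)
\]
to $\mathcal A=e^{i\phi(x)-i\phi(\mu)-yX}$. Since ${\rm Re}\cos(\phi+ih)\le\cos\phi+\cosh h-1$, averages with the weight $e^{-yX}$ satisfy
\[
\langle\cos\phi(x)\rangle\le\exp\Big[-h(x)+\tfrac12(\mu,h)+2y\int(\cosh h-1)\Big].
\]
We have $\cosh h-1\le\frac12h^2\cosh2t$ and $\chi^2\le\chi$. The last two terms in the exponent thus add up to at most
\[
2\pi\ell\int_k\frac{\chi k^2}{(k^2+\kappa_y^2)^2}+2\pi\ell\int_k\frac{\chi\kappa_y^2}{(k^2+\kappa_y^2)^2}=\frac{h(x)}2 .
\]
Moreover $2t-h(x)=4\pi\ell\int_k\chi\kappa_y^2/[k^2(k^2+\kappa_y^2)]\le\ell\kappa_y$. Hence $G'(y)\le-2+2e^{-t+\ell\kappa_y/2}$. Integrating from $0$, with $e^u\le1+ue^u$, gives
\[
G(y)\le-2y(1-e^{-t})+\tfrac23ye^{-t}\ell\kappa_y\,e^{\ell\kappa_y/2}.
\]
By Eq.~\eqref{eta}, $V^{-1}\ln\Xi\le \mathcal S(0)/V+G((1-\eta)y)$. As $2y-2y(1\mp\eta)(1-e^{-t})=2z+O(z^2It)$, this proves Eq.~\eqref{up}.

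{\it Lower bound.} If $\Phi_{++}=\Phi_{--}$, reversing all the signs $s_i$ shows that $\mathcal S$ is real. Then $V^{-1}\ln\Xi\ge \mathcal S(0)/V+G((1+\eta)y)$. To bound $G(y)$, we apply Jensen's inequality with the Gaussian trial weight $\exp(-\frac\alpha2\int_\Lambda\phi^2)$, where $\alpha=2ye^{-t}$. Write the trial variance of $\phi(x)$ as $2t-\tau(x)$. The trial mean of $\cos\phi(x)$ is then $e^{-t+\tau/2}\ge e^{-t}(1+\tau/2)$. The terms in $\tau$ cancel, which leaves
\[
G(y)\ge-2y(1-e^{-t})+\frac1{2V}{\rm tr}\,F(\alpha K_\Lambda),
\]
where $K_\Lambda$ is the covariance operator on $L^2(\Lambda)$, of trace $2tV$. The normalized plane waves $\varphi_k$ on $\Lambda$ resolve the identity, and $F$ is convex. Hence ${\rm tr}\,F(\alpha K_\Lambda)\ge V\int_kF(\alpha\langle\varphi_k,K\varphi_k\rangle)$. For $k\ne0$ the matrix element tends to $4\pi\ell\chi/k^2$ as $V\to\infty$. When $y$ is replaced by $(1+\eta)y$ we have $\alpha\ge2z$, and Fatou's lemma gives Eq.~\eqref{low}.
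\end{proof}

We can now obtain the equation of state in the two limits that we need:
\begin{itemize}
\item[(I)] $z\to0$, with $T$ in a compact subset of $(0,\infty)$;
\item[(II)] $T\to\infty$ and $z\sigma^3\to0$, at arbitrary relative rates.
\end{itemize}
In both limits $\ell\kappa\to0$ and $\kappa\sigma\to0$. In (I), $z^2=o(\kappa^3)$. In (II), $\ell/\sigma\to0$ and $\beta\sigma^{-m}\to0$.

\begin{proposition}\label{prop}
In either limit,
\begin{equation}
p=2z+\frac{\kappa^3}{12\pi}-4Bz^2+o(\kappa^3+Bz^2). \label{eos}
\end{equation}
\end{proposition}

\begin{proof}
{\it Upper bound.} Fix $R$ and apply Eq.~\eqref{up} to the stable potential $\Phi=\beta(w+g+ss'q^2\Delta_R)$. In (I) this gives
\[
p\le2z+[(e^t\cosh2t)^{1/2}+o(1)]\,\frac{\kappa^3}{12\pi},
\]
and we then let $R\to\infty$. In (II), $b$ and $t$ are $O(\beta)$, and $\Phi(\sigma x)$ tends pointwise to $\beta w(\sigma x)$. Also $\Phi\ge-2b$, and $|\Phi(\sigma x)|\le Cx^{-m}$ at large $x$. Dominated convergence gives $I=O(\sigma^3)$ and $B_\Phi=B[1+o(1)]$, as required.

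{\it A symmetric reference salt.} We now take $\sigma$ as the unit of length, and fix $D>\max\sigma_{ss'}/\sigma_0$. Let $\overline W=\infty$ for $r<D$ and $\overline W=C_1r^{-m}$ otherwise. The constant $C_1$ can be chosen independently of $D$ and $T$ so that $\overline W\ge\beta(w+g)$. The salt with pair energy $\overline W+\ell ss'/r$ is symmetric, and its pressure $\bar p$ is at most $p$. Equation~\eqref{low} applies to it with $R=D$ and $\Phi=\overline W$. Since $\kappa D\to0$ and $\frac12\int_kF(\kappa^2/k^2)=\kappa^3/12\pi$, rescaling $k$ by $\kappa$ gives
\begin{equation}
\bar p(z)\ge2z+\frac{\kappa^3}{12\pi}-4\overline Bz^2-o(\kappa^3+z^2),\quad
\overline B=\frac{2\pi}3D^3+O(D^{3-m}). \label{ref}
\end{equation}
This settles (I). In (II) we must still recover the pairs closer than $D$.

{\it Insertion of close pairs.} Define $f_{ss'}=0$ for $r\ge D$, and
\[
f_{ss'}(r)=\exp[-\beta w_{ss'}(r)-\ell/r-\gamma r^{-m}]\qquad(r<D),
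\]
where $\gamma\to0$ is chosen so that $\beta|g|\le\gamma r^{-m}$. Then $f_{ss'}\le e^{-\beta u_{ss'}}$ and $f_{--}\le f_{++}\le1$. Also $f_{ss'}\to e^{-\beta w_{ss'}}$ for $r<D$. We choose the activities
\[
z_+=z_0,\qquad z_-=z_0+\zeta,\qquad \zeta=z_0^2\int(f_{++}-f_{--}),
\]
with $z_0$ fixed by $z_+z_-=z^2$. Thus $\zeta=O(z^2)$, $z_0=z+O(z^2)$ and $2z_0+\zeta\ge2z$.

Fill $\Lambda$, up to a boundary layer, with cubic cells of fixed side $L>4D$. In each cell let $Q$ be the concentric cube of side $L-2D$. Take a configuration of $N$ reference ions at activity $z_0$. In each cell that contains none of them, we add one of the following:
\begin{itemize}
\item nothing, with weight $1$;
\item two ions $(x,s)$ and $(x',s')$ in $Q$, with weight $\frac12z_0^2f_{ss'}(x-x')\,dx\,dx'$;
\item one anion at $x\in Q$, with weight $\nu(x)\,dx$, where
\[
\nu(x)=z_0^2\int_Q(f_{++}-f_{--})(x-x')\,dx'\le\zeta .
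\]
\end{itemize}
The choice of $\nu$ makes the mean added charge density vanish at every point. The total weight of a cell is $1+M$, where $M=O(z^2)$ and
\[
M\ge(L-4D)^3\Big(\zeta+\tfrac12z_0^2\sum_{s,s'}\int f_{ss'}\Big).
\]

These configurations give a lower bound on $\Xi(z_+,z_-)$. To see this, expand $z_-=z_0+\zeta$ by marking the anions that carry the factor $\zeta$, and regard the added single anions as the marked ones. The added pairs are the only ions with a neighbor closer than $D$, so no marked configuration is counted twice. All other distances are at least $D$, and there we replace $\beta(w+g)$ by the larger $\overline W$.

With the reference ions fixed, we normalize the weight of each vacant cell and apply Jensen's inequality to the interactions between different cells. The cells are independent and have zero mean charge density, so the Coulomb terms involving added ions average to exactly zero. The added ions have mean density $O(z^2)$, so their $\overline W$ terms average to at most $O(z^2)N+O(z^4)V$. At most $N$ cells are occupied, which costs a factor $(1+M)^{-N}$. The factors that depend on $N$ only change the reference activity, and hence
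\[
p\ge\bar p\big(z_0e^{-O(z^2)}\big)+L^{-3}\ln(1+M)-O(z^4).
\]
Finally,
\[
\tfrac12\sum_{s,s'}\int f_{ss'}\to\tfrac12\sum_{s,s'}\int_{r<D}e^{-\beta w_{ss'}}\ge\frac{8\pi}3D^3-4B .
\]
Inserting Eq.~\eqref{ref} and $2z_0+\zeta\ge2z$, we find that the terms in $D^3$ cancel:
\[
p\ge2z+\frac{\kappa^3}{12\pi}-4Bz^2-C\Big(D^{3-m}+\frac{D^4}L\Big)z^2-o(\kappa^3+z^2),
\]
with $C$ independent of $D$ and $L$. We let $L\to\infty$ and then $D\to\infty$.
\end{proof}

\section{Results and Discussion}

We begin with the shape of the Zeno line. It is a familiar fact that $Z=1$ where the residual Helmholtz energy per particle is stationary along an isotherm. In the grand canonical ensemble, its minimum corresponds to the maximum of $p/z$. We call a state that maximizes $p/z$ at given $T$ a {\it principal} Zeno state.

\begin{theorem}\label{thm}
For hard or soft cores of arbitrary diameters, the following hold.
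\begin{itemize}
\item[(a)] A principal state exists at every $T>0$, and it has $Z=1$. On any compact interval of positive temperatures, the densities of these states are bounded away from zero.
\item[(b)] As $T\to\infty$, their densities obey Eq.~\eqref{main}.
\end{itemize}
For soft cores, the same conclusions hold for every state with $Z=1$. More precisely:
\begin{itemize}
\item[(c)] On any compact interval of positive temperatures, $Z<1$ at all sufficiently low densities. Above a density $\rho_2$ that does not depend on $T$, $Z>1$.
\item[(d)] Let $0<\varepsilon<1$. For $T$ large enough, $Z<1$ whenever $\rho<(1-\varepsilon)\pi\ell^3/9B^2$, and $Z>1$ whenever $\rho>(1+\varepsilon)\pi\ell^3/9B^2$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) In limit (I), Proposition~\ref{prop} gives
\[
\frac p{2z}=1+\frac{(8\pi\ell)^{3/2}}{24\pi}\,z^{1/2}\,[1+o(1)].
\]
This ratio exceeds one at small $z$, tends to one as $z\to0$, and tends to zero as $z\to\infty$. Its maximum is therefore attained, at activities bounded away from zero on compact temperature intervals. If $z$ is a maximizer and $\rho$ is a density at $z$, then $p(z)+\rho u\le p(ze^u)\le p(z)e^u$ for all real $u$. Hence $\rho=p(z)>2z$.

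(b) for hard cores. At a maximizer $p>2z$. Equation~\eqref{hardcell} then gives $\ln(1+x)/x>e^{-\beta A}$ with $x=2ze^{\beta A}a^3$. So $x\to0$ as $T\to\infty$, and we are in limit (II). Put $z_\infty=\pi\ell^3/18B^2$ and $z=\xi^2z_\infty$, so that $\kappa^3/12\pi=8Bz_\infty^2\xi^3$. Equation~\eqref{eos} becomes
\[
\frac p{2z}-1=2Bz_\infty\,[2\xi-\xi^2+o(\xi+\xi^2)].
\]
It also holds at $\xi=1$, because $z_\infty\sigma^3\to0$. Comparing the two values shows that $(\xi-1)^2=o(1+\xi^2)$ at a maximizer. Thus $\xi\to1$ and $\rho=p=2z_\infty[1+o(1)]$.

(c) For soft cores, multiply $U_1,U_2,U_3$ by parameters $\theta_1,\theta_2,\theta_3$ near $1$. The pressure is finite and jointly convex in $(\ln z,\theta)$. Any density $\rho$ at $z$ therefore extends to a joint subgradient $(\rho,p_1,p_2,p_3)$ at $\theta=(1,1,1)$. Rescaling all lengths by $e^u$ gives
\[
p(ze^{-3u};e^u,e^{nu},e^{mu})=e^{-3u}p(z;1,1,1).
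\]
The subgradient inequality along this curve, for both signs of $u$, yields the virial theorem
\begin{equation}
3(\rho-p)=p_1+np_2+mp_3. \label{vir}
\end{equation}
Proposition~\ref{prop} holds for each fixed $\theta$, with $\kappa^3$ multiplied by $\theta_1^{3/2}$ and $B$ by $\theta_2^{3/n}$. By convexity, each $p_i$ lies between the left and right difference quotients in $\theta_i$. We take limit (I) or (II) first and then let the increment vanish. This gives $p_1=\kappa^3/8\pi$, $p_2=-12Bz^2/n$ and $p_3=0$, up to $o(\kappa^3+Bz^2)$. Therefore
\begin{equation}
\rho-p=\frac{\kappa^3}{24\pi}-4Bz^2+o(\kappa^3+Bz^2),\qquad\rho=2z\,[1+o(1)]. \label{diff}
\end{equation}
In limit (I), $\rho-p$ is thus positive. Since $\rho$ increases with $z$, this proves the first claim.

For the second claim, Eqs.~\eqref{stab} and~\eqref{softcell} give
\[
U_1+nU_2+mU_3\ge(\tfrac n2e_a-A)N-\tfrac n2e_a\mathcal N .
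\]
Increase $\theta$ by $u(1,n,m)$ and $\ln z$ by $u\beta(\frac n2e_a-A)$, with $u>0$. By the last inequality, $p$ increases by at most $u\beta ne_a/2a^3$. The subgradient inequality and Eq.~\eqref{vir} then give
\[
3(p-\rho)\ge\beta\rho\,(\tfrac n2e_a-A)-\beta ne_a/2a^3 .
\]
With $a^3=2/\rho$ this reads $3(Z-1)\ge\beta(ne_a/4-A)$. Since $e_a\propto\rho^{n/3}$, the right side is positive above some $\rho_2$ independent of $T$.

(d) Only densities $\rho\le\rho_2$ remain to be treated. For soft cores $\sigma\to0$ as $T\to\infty$. The activity $z'=(\rho_2/\sigma^3)^{1/2}$ therefore lies in limit (II), and by Eq.~\eqref{diff} its density eventually exceeds $\rho_2$. All states with $\rho\le\rho_2$ thus have $z<z'$, and lie in limit (II) as well. For them Eq.~\eqref{diff} reads
\[
\rho-p=4Bz_\infty^2\,[\xi^3-\xi^4+o(\xi^3+\xi^4)],\qquad\rho=2z_\infty\xi^2\,[1+o(1)].
\]
This proves (d), and with it (b) for soft cores.
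\end{proof}

A salt therefore has no Boyle temperature in the sense that a simple fluid does. By Eq.~\eqref{B}, its Zeno density decays as $T^{-3}$ for hard cores and as $T^{-3+6/n}$ for soft cores. For charged Lennard-Jones ions the law is $T^{-5/2}$, whatever the charge. The bending seen in~\cite{Ana} must thus occur for every nonzero charge and every choice of sizes.

This does not conflict with the straight segment found in~\cite{DD} below 3000~K, but it shows that the intercepts depend on the fitting range. For hard cores, the chord through the Zeno states at $T$ and $2T$ has $T_B\simeq15T/7$ and $\rho_B\simeq15\rho_Z(T)/8$ at large $T$. The left side of Eq.~\eqref{sim} then grows without bound as the range is moved upward.

We next ask which similarity laws survive. Take $g=0$ and additive diameters,
\[
\sigma_{+-}=d,\qquad\sigma_{++}=d(1-\delta),\qquad\sigma_{--}=d(1+\delta).
\]
For soft cores only the products $\epsilon\sigma_{ss'}^n$ matter, so we may fix $d$ by $\epsilon=q^2/nd$. We use the scaling argument of Reiss, Mayer and Katz~\cite{RMK}. Measuring lengths in units of $d$ and energies in units of $q^2/d$ removes every parameter of the potential except $\delta$ and $n$. Exchanging cations with anions turns $\delta$ into $-\delta$. In the variables $\rho d^3$ and $T^*=k_BTd/q^2$, the equation of state therefore depends on the sizes only through $\delta^2$.

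Suppose that the model has a critical point, and that the Boyle parameters are defined by a rule with no dimensional constant, such as a fit between fixed fractions of $T_c$. Then
\begin{equation}
\frac{T_c}{T_B},\qquad\frac{\rho_c}{\rho_B},\qquad\frac{k_BT_c}{q^2\rho_B^{1/3}} \label{inv}
\end{equation}
are functions of $\delta^2$ and $n$ alone, and have no term linear in the size asymmetry. The first two are the ratios assumed constant in~\cite{DD}. The third does not involve $T_B$, which requires the longer extrapolation from the simulated states. Neglecting its variation between salts gives
\begin{equation}
T_c=T_c^{\rm NaCl}\,\big(\rho_B/\rho_B^{\rm NaCl}\big)^{1/3}. \label{new}
\end{equation}

Table~\ref{tab} applies Eq.~\eqref{new} to the Boyle densities published in~\cite{DD}, with the same reference value $T_c^{\rm NaCl}=3068$~K~\cite{GG}. The largest deviation from the experimental estimates falls from 21\% to 6\%. The gain comes from LiCl, and the two laws have a similar overall accuracy for the other salts. This comparison is empirical, since the Fumi--Tosi potential does not scale exactly and the $\delta^2$ terms have been neglected.

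\begin{table}[hbpt]
\caption{Critical temperatures in K, with deviations from the estimates based on the experimental surface tension. The second, third and fourth columns are from Table~2 of~\cite{DD}, with $\rho_B$ converted to moles of salt per liter.}
\label{tab}
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline\hline
 & $\rho_B$ & Experiment & $0.32\,T_B$ & Eq.~\eqref{new}\\
\hline\hline
LiCl & 38.8 & 3454 & 4173 ($+20.8\%$) & 3290 ($-4.8\%$)\\
NaCl & 31.5 & 3044 & 3088 ($+1.4\%$) & 3068 ($+0.8\%$)\\
KCl & 23.7 & 2691 & 2717 ($+1.0\%$) & 2790 ($+3.8\%$)\\
RbCl & 20.8 & 2525 & 2695 ($+6.7\%$) & 2670 ($+5.9\%$)\\
CsCl & 18.2 & 2464 & 2359 ($-4.3\%$) & 2550 ($+3.7\%$)\\
\hline\hline
\end{tabular}
\end{table}

We finally consider the size ratio $\lambda=\sigma_{++}/\sigma_{--}=(1-\delta)/(1+\delta)$. Since $\rho_Bd^3$ is even in $\delta$, the reduced Boyle density $n_B^*=\rho_B\sigma_{--}^3$ of these models satisfies
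\begin{equation}
n_B^*(1/\lambda)=\lambda^3\,n_B^*(\lambda).
\end{equation}
No nonzero linear function obeys this identity near $\lambda=1$, so for these models a linear law in $\lambda$ can only be approximate. At high temperature the size dependence is fully explicit. Equation~\eqref{B} gives $B=\frac{2\pi}3d^3(1+\frac32\delta^2)\,\omega$, and Theorem~\ref{thm} becomes
\begin{equation}
\rho_Z\,d^3=\frac{1+o(1)}{4\pi\,\omega^2\,T^{*3}\,(1+\frac32\delta^2)^2}. \label{asym}
\end{equation}
This holds for every size ratio and for any admissible tail $g$. At fixed $d$, size asymmetry always lowers the Zeno density in this limit.

\section{Conclusions}

We have studied the Zeno line of salts with hard or soft cores of arbitrary sizes. We have proved that (i) it extends to every temperature and does not reach zero density, (ii) its density is asymptotic to $\pi\ell^3/9B^2$ at high temperature, and (iii) for additive diameters, size asymmetry enters this law through the factor $(1+\frac32\delta^2)^{-2}$. The Boyle parameters of a salt are thus properties of a fitted segment. They remain useful, and for the alkali chlorides a law based on the Boyle density alone gives critical temperatures within 6\% of the experimental estimates.

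The proofs concern classical rigid ions of equal valence. For hard cores they cover the principal branch and do not exclude other branches. They give no rate of convergence in Eq.~\eqref{main}, and they do not explain why the line is so nearly straight at subcritical temperatures, which remains a result of simulation.

\begin{thebibliography}{99}
\bibitem{AV} E.M. Apfelbaum, V.S. Vorob'ev, Ukr. J. Phys. 56 (2011) 838.
\bibitem{PBL} T. Paterson, M.N. Bannerman, L. Lue, J. Chem. Phys. 160 (2024) 154503.
\bibitem{DD} C. Desgranges, J. Delhommelle, Similarity law and critical properties in ionic systems, arXiv:2108.07831.
\bibitem{Ana} I. Anashkin et al., J. Mol. Liq. 234 (2017) 424.
\bibitem{Mayer} J.E. Mayer, J. Chem. Phys. 18 (1950) 1426.
\bibitem{MN} A.G. Moreira, R.R. Netz, Virial expansion for charged colloids and electrolytes, arXiv:cond-mat/0210282.
\bibitem{BF} D.C. Brydges, P. Federbush, Commun. Math. Phys. 73 (1980) 197.
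\bibitem{Ken} T. Kennedy, Commun. Math. Phys. 92 (1983) 269; J. Stat. Phys. 37 (1984) 529.
\bibitem{LL} E.H. Lieb, J.L. Lebowitz, Adv. Math. 9 (1972) 316.
\bibitem{Rue} D. Ruelle, Statistical Mechanics: Rigorous Results, Benjamin, New York, 1969.
\bibitem{Ons} L. Onsager, J. Phys. Chem. 43 (1939) 189.
\bibitem{PY} A. Procacci, S.A. Yuhjtman, Lett. Math. Phys. 107 (2017) 31; arXiv:1508.07379.
\bibitem{MS} O.A. McBryan, T. Spencer, Commun. Math. Phys. 53 (1977) 299.
\bibitem{RMK} H. Reiss, S.W. Mayer, J.L. Katz, J. Chem. Phys. 35 (1961) 820.
\bibitem{GG} Y. Guissani, B. Guillot, J. Chem. Phys. 101 (1994) 490.
\end{thebibliography}

\end{document}
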